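\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{proofofclaim}{Proof of claim}
\newcommand*{\QEDclaim}{\hfill\ensuremath{\diamondsuit}}

\DeclareMathOperator{\eg}{eg}
\DeclareMathOperator{\spl}{split}
\DeclareMathOperator{\apex}{apex}

\title{Splitting apex vertices in bounded genus graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
To {\em split} a vertex is to replace it by two vertices that share out its edges. We study graphs $G$ with a vertex set $X$ such that $G-X$ embeds in a given surface $\Sigma$, and ask how often the vertices of $X$ must be split before the whole graph embeds in $\Sigma$. We prove that $O(g+h+|X|)$ splits suffice, where $g$ is the Euler genus of $G$ and $h$ is that of $\Sigma$. Nothing is assumed about connectivity or face-width. This answers a question of Robertson and Seymour~\cite{RS24}, who proved a qualitative version for the sphere and left the other surfaces open. For the sphere our bound is tight up to a constant factor. It implies that the Euler genus of an apex-planar graph is linear in its minimum face cover.
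\end{abstract}

\section{Introduction}

Let $G$ be a graph, and let $X \subseteq V(G)$ be a set of \emph{apex} vertices such that $G-X$ embeds in a surface $\Sigma$. A \emph{split} of a vertex $x$ replaces $x$ by two nonadjacent \emph{copies}, and hands each edge at $x$ to one of them. Copies may be split again. If we split the apices until every copy has degree at most $1$, then the resulting graph certainly embeds in $\Sigma$.

When do few splits of the apices suffice? One obstruction is large genus. A split can be undone by adding an edge and contracting it, which raises the Euler genus by at most $2$. Hence at least $(\eg(G)-\eg(\Sigma))/2$ splits are needed, where $\eg$ denotes Euler genus.

Robertson and Seymour~\cite{RS24} described this obstruction in terms of minors. Take $k$ disjoint graphs, each a $K_5$ or a $K_{3,3}$. For $i \in \{0,1,2\}$, a \emph{$(k,i)$-Kuratowski graph} is obtained by choosing $i$ vertices in each of them and gluing all $k$ graphs along the chosen vertices (deleting any edge between the glued vertices). The \emph{$(k,3)$-Kuratowski graph} is $K_{3,k}$. We call a graph \emph{$k$-Kuratowski-free} if it has none of these graphs as a minor. They proved that the genus of such a graph is bounded in terms of $k$~\cite[1.3]{RS24}.

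They also proved that if $G$ is $k$-Kuratowski-free, $|X| \le \xi$ and $G-X$ is planar, then a number of splits in $X$ depending only on $k$ and $\xi$ makes $G$ planar~\cite[1.5]{RS24}. For other surfaces, their argument has to split vertices outside $X$ as well, and they left undecided whether this can be avoided. Our first result shows that it can, with a linear bound.

\begin{theorem} \label{thm:main}
Let $G$ be a graph of Euler genus $g$, and let $X \subseteq V(G)$. If $G-X$ embeds in a connected surface $\Sigma$ of Euler genus $h$, then at most $3000(g+h+|X|)$ splits of vertices of $X$ and their copies turn $G$ into a graph that embeds in $\Sigma$.
\end{theorem}

Neither of the terms $g$ and $|X|$ can be made sublinear, see \cref{prop:tight} below. The term $h$ is superfluous, up to the constant, when $\Sigma$ is nonorientable, since then $G$ itself embeds in $\Sigma$ as soon as $h>g$. We do not know whether it is needed for orientable surfaces. We made no attempt to optimize the constant.

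Our second result is the statement that Robertson and Seymour asked about. As in their paper, the surface may be disconnected.

\begin{theorem} \label{thm:RS}
For every surface $\Sigma$ and all integers $k,\xi \ge 1$, there is an integer $n$ with the following property. If $G$ is $k$-Kuratowski-free and $G-X$ embeds in $\Sigma$ for some $X \subseteq V(G)$ with $|X| \le \xi$, then at most $n$ splits of vertices of $X$ and their copies turn $G$ into a graph that embeds in $\Sigma$.
\end{theorem}

We now give two applications, and relate them to earlier work. The first concerns face covers. Let $H$ be a graph with a nonempty set $R$ of \emph{roots}. A \emph{face cover} of an embedding of $H$ is a set of faces such that each root lies on one of them. The \emph{apex graph} of $(H,R)$ is obtained from $H$ by adding a vertex with neighborhood $R$.

\begin{corollary} \label{cor:cover}
Suppose that $H$ embeds in a connected surface $\Sigma$ of Euler genus $h$, and that the apex graph of $(H,R)$ has Euler genus $g$. Let $\tau$ be the least size of a face cover, over all embeddings of $H$ in $\Sigma$. Then
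\[
\frac{g-h}{2} \;\le\; \tau-1 \;\le\; 3000(g+h+1).
\]
\end{corollary}

For $3$-connected planar $H$, Mohar~\cite{Moh01} bounded $\tau$ linearly in the \emph{orientable} genus of the apex graph. For the Euler genus, which is in general a much smaller parameter, Kawarabayashi and Sidiropoulos~\cite{KS15} obtained a quadratic relation in the planar case. \Cref{cor:cover} gives a linear one, for all graphs and all surfaces.

B\"ohme and Mohar~\cite{BM02} showed that a $3$-connected plane graph has a small face cover or a large $K_{2,t}$ minor with a root in each of its $t$ middle branch sets. Fiorini, Kober, Seweryn, Shantanam and Yuditsky~\cite{FKSSY25} made this bound polynomial and extended it to embeddings of large face-width. They also showed, by an example on the torus, that some assumption on the face-width is needed. \Cref{cor:cover} dispenses with it, at two costs. We assume that the apex graph has small genus, which fails in their example. We also allow $H$ to be re-embedded, which is unavoidable by \cref{prop:wheel}.

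The second application concerns the \emph{splitting number} $\spl(G)$, the least number of splits of arbitrary vertices that make $G$ planar (see~\cite{HJR85}). Let $\apex(G)$ be the least number of vertex deletions that make $G$ planar.

\begin{corollary} \label{cor:split}
Every graph $G$ satisfies $\max\{\eg(G)/2,\ \apex(G)\} \le \spl(G) \le 3000(\eg(G)+\apex(G))$.
\end{corollary}

The orientable genus of $G$ is at most $\spl(G)$. So the orientable genus and the Euler genus of an apex-planar graph are within a constant factor of each other. In contrast, graphs of Euler genus $1$ can have arbitrarily large orientable genus~\cite{ABY63}.

Our method has two ideas in common with~\cite{FKSSY25}. One is to pass to a disk bounded by a cycle of the graph, solve a planar problem there, and carry the solution back to the surface. The other is to look for pairs of trees that touch many times. In~\cite{FKSSY25}, the disks are provided by the face-width, and the touching trees form the obstruction. Here the touching trees provide the disks. We then show that one of these disks holds a subgraph that is also contractible in an embedding of $G$, and there we exchange one drawing for the other. We do not use Schnyder embeddings or the theorems of~\cite{FKSSY25}. Redrawing a planar part of an embedded graph, as in~\cite{Tho97}, and bounding the number of nonparallel curves by Euler's formula, as in~\cite{MM92}, are standard techniques.

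The paper is organized as follows. \Cref{sec:background} collects terminology and two lemmas on embedded graphs. In \cref{sec:gap} we show that, among many copies of the apices, two consecutive ones can always be joined. The results above are deduced from this in \cref{sec:general}.

\section{Background} \label{sec:background}

This section fixes the notions used in the proofs.

\subsection{Graph terminology}

Graphs are finite and simple, except for auxiliary graphs that we call multigraphs. If $u$ and $v$ are vertices of a path $P$, then $P[u,v]$ is the subpath between them. We sometimes regard a walk as the subgraph formed by its vertices and edges.

Let $B$ be a subgraph of a connected graph $H$. A \emph{$B$-bridge} is either an edge outside $B$ with both ends in $B$, or a component of $H-V(B)$ together with all edges incident to it. In both cases the ends of these edges are included. The vertices of a bridge that lie in $B$ are its \emph{attachments}. A \emph{twig} of $B$ is a planar $B$-bridge with exactly one attachment. Deleting a twig (but not its attachment) does not affect whether a graph embeds in a given surface, since the twig can be drawn back in any face at its attachment.

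\subsection{Graphs on surfaces}

We refer to Mohar and Thomassen~\cite{MT01} for this topic. Surfaces are compact, and they are connected except in \cref{thm:RS}. They have no boundary unless we say so. The boundary components of a surface with boundary $\Pi$ are its \emph{cuffs}. Gluing a closed disk, called a \emph{cap}, to each cuff gives a surface $\widehat{\Pi}$, whose Euler genus is by definition that of $\Pi$.

Embeddings need not be cellular. A \emph{disk face} is a face homeomorphic to an open disk. Its \emph{length} is the length of its boundary walk, and each passage of that walk through a vertex is a \emph{corner}. A \emph{digon} is a disk face bounded by two parallel edges. An embedded path has two \emph{sides}, and every other edge at an internal vertex of the path leaves it there on one of them.

We use two standard facts. First, a null-homotopic simple closed curve bounds a closed disk, also in a punctured surface~\cite{Eps66}. Second, adding an edge between two different components of a graph preserves embeddability in a surface $\Sigma$ (see~\cite[Section~4.4]{MT01}). To see this, cap a regular neighborhood of each component. Then $\Sigma$ is a connected sum of the resulting surfaces and possibly further ones, and the sum can be formed in faces at the two ends of the new edge.

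\begin{lemma} \label{lem:euler}
Let $\Gamma$ be a multigraph with $p \ge 1$ vertices and $q$ edges, embedded in a surface of Euler genus $g$. Then $\Gamma$ has at least $q-p+2-g$ disk faces. If $\Gamma$ is bipartite and $q \ge 2$, then it has at least $q-2p-2g+4$ digons.
\end{lemma}

\begin{proof}
We have $2-g = p-q+\sum_f \chi(f)$, where a face $f$ has Euler characteristic $\chi(f)=1$ if it is a disk and $\chi(f) \le 0$ otherwise. So the number $d$ of disk faces is as claimed. In the bipartite case with $q \ge 2$, every disk face is a digon or has length at least $4$. If there are $d_2$ digons, then $2q \ge 2d_2+4(d-d_2)$, and thus $d_2 \ge 2d-q \ge q-2p-2g+4$.
\end{proof}

The next lemma is our only tool for changing an embedding.

\begin{lemma} \label{lem:redraw}
Let $H=M \cup M'$ be embedded in $\Sigma$, where $M$ and $M'$ are edge-disjoint. Let $e$ be a new edge with both ends in $M$. Let $Q$ be a path of $M$, possibly a single vertex, that contains $Z:=V(M) \cap V(M')$. Suppose that
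\begin{enumerate}[(i)]
\item $M+e$ can be drawn in a closed disk with $Z$ on the boundary, in the order given by $Q$;
\item all edges of $M'$ at internal vertices of $Q$ leave $Q$ on the same side.
\end{enumerate}
Then $H+e$ embeds in $\Sigma$.
\end{lemma}

\begin{proof}
Thicken $Q$ slightly toward the side that $M'$ does not use. This gives a closed disk that meets $M'$ only in $Z$, with $Z$ on its boundary in the order of $Q$. Erase $M$ and draw $M+e$ in this disk.
\end{proof}

\section{The case of a single gap} \label{sec:gap}

Throughout this section, $\Pi$ is a surface with boundary that has Euler genus $g$ and $m \ge 1$ cuffs. Later, the caps will be small disks around the apices.

\begin{definition}
A connected graph $H$ embedded in $\Pi$ is \emph{pegged} if it meets the boundary $\partial\Pi$ only in vertices of degree $1$, called \emph{pegs}, and each cuff contains at least two pegs. The pegs cut the cuffs into closed arcs, called \emph{gaps}. We regard a gap as a new edge joining two pegs.
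\end{definition}

The goal of this section is the following statement.

\begin{theorem} \label{thm:gap}
Let $H$ be a pegged graph in $\Pi$ with $n$ pegs, and suppose that $H$ also embeds in a surface $\Sigma$ of Euler genus $h$. If $n \ge 3000(g+h+m)$, then $H+e$ embeds in $\Sigma$ for some gap $e$.
\end{theorem}

\subsection{Tame subgraphs}

Choose a \emph{center} in the interior of each cap, and let $O$ be the set of centers. A closed curve is \emph{trivial} if it is null-homotopic in $\widehat{\Pi}-O$.

A trivial simple closed curve in $\Pi$ bounds a closed disk that avoids $O$, and hence lies in $\Pi$. No point of $\partial\Pi$ is in the interior of this disk. If the curve contains an arc of $\partial\Pi$, then the disk contains a neighborhood in $\Pi$ of each interior point of that arc. We use these observations repeatedly.

A subgraph of $H$ is \emph{tame} if all its cycles are trivial. All closed walks in a tame subgraph are trivial. So a connected tame subgraph lifts to the universal cover of $\widehat{\Pi}-O$, and is therefore planar.

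Subgraphs $K_1,\dots,K_N$ of $H$ are \emph{tethered} if there are $N$ arcs in $\widehat{\Pi}$, the $i$th joining a center to a vertex of $K_i$, whose interiors are pairwise disjoint and avoid $H \cup O$.

\begin{lemma} \label{lem:tame}
Let $K_1,\dots,K_N$ be pairwise disjoint, connected and tethered subgraphs of $H$.
\begin{enumerate}[(i)]
\item All but at most $3(g+m)$ of the $K_i$ are tame.
\item Let $q_1,\dots,q_N$ be vertices outside $K_1 \cup \dots \cup K_N$, not necessarily distinct, and let $B_i$ be a subgraph of $H$ with $B_i-q_i=K_i$. Then all but at most $11(g+m)$ of the $B_i$ are tame.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Suppose that $t \ge 1$ of the $K_i$ contain a nontrivial cycle $Z_i$. Extend the tether of each such $K_i$, within $K_i$, until it first meets $Z_i$. Call the resulting arc a \emph{stem}, and its end $y_i$. We obtain a multigraph whose vertices are the centers and the $y_i$, and whose edges are the $t$ stems and the $t$ loops $Z_i$. By \cref{lem:euler}, it has at least $t-m-g$ disk faces.

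Of the three corners at $y_i$, exactly one is not next to the stem. We call it \emph{free}. A disk face with no corner at a center would use only a free corner. It would then be bounded by some $Z_i$, which is impossible since $Z_i$ is nontrivial. If a disk face has exactly one corner at a center, then its boundary walk leaves and enters that center along the same stem, so the center has degree $1$. There are at most $m$ such faces. As there are $t$ corners at centers in total, there are at most $(t+m)/2$ disk faces. Hence $t \le 2g+3m$.

(ii) By (i), at most $3(g+m)$ of the $K_i$ are not tame. Consider the $t$ indices for which $K_i$ is tame but $B_i$ is not, and assume $t \ge 1$. For each of them, $B_i$ has a nontrivial cycle $Z_i$ through $q_i$. Let $p$ be the number of distinct vertices among these $q_i$. Choosing one $B_i$ for each such vertex gives disjoint, connected and tethered subgraphs. So $p \le 3(g+m)$ by (i).

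Construct stems within the $K_i$ as before, ending at vertices $y_i$ of $Z_i-q_i$. Regard $Z_i$ as two parallel edges between $y_i$ and $q_i$. This gives a multigraph with $m+t+p$ vertices and $3t$ edges, which has at least $2t-m-p-g$ disk faces. At most $t$ of them have a corner at a center. Each of the others uses at least two free corners, since otherwise it would be bounded by a single $Z_i$. Therefore $2t-m-p-g \le t+t/2$, and $t \le 2(m+p+g) \le 8(g+m)$.
\end{proof}

\subsection{Closing a gap}

We now prove \cref{thm:gap}. First we find many disjoint paths that run alongside the cuffs. Next we show that most of them send many well-spread edges to the rest of the graph. In $\Sigma$ these edges enclose many disks, and \cref{lem:tame} finds one whose content is tame. There we apply \cref{lem:redraw}.

\begin{proof}[Proof of \cref{thm:gap}]
Fix an embedding of $H$ in $\Sigma$, and put $a:=g+h+m$. Assume for a contradiction that $H+e$ embeds in $\Sigma$ for no gap $e$. Unless $\Sigma$ is mentioned, topological statements refer to $\Pi$ and $\widehat{\Pi}$.

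\paragraph{Construction of the windows.}
Each gap $e$ is incident with one face $F_e$ of $H \cup \partial\Pi$ in $\Pi$. We call $e$ \emph{simple} if $F_e$ is a disk face whose boundary walk consists of $e$ and a walk $Y_e$ in $H$. Distinct simple gaps have distinct faces, and the only pegs on $Y_e$ are its ends.

\begin{claim} \label{claim:simple}
At most $2a$ gaps are not simple.
\end{claim}

\begin{proofofclaim}
Take a spanning tree $T$ of $H$, join each peg to the center of its cap by an edge in the cap, and contract $T$. We get a bipartite multigraph with $m+1$ vertices and $n$ edges. By \cref{lem:euler}, it has at least $n-2a$ digons. Each digon has one corner at a center, and so contains exactly one gap $e$. The face of $T \cup \partial\Pi$ at $e$ is then a disk face with no other gap on its boundary. The edges of $H$ in this face are chords, which cut it into disks. Hence $e$ is simple. \QEDclaim
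\end{proofofclaim}

Orient each cuff. The simple gaps form at most $2a+m \le 3a$ runs of consecutive gaps. Cut each run into groups of $33$ consecutive gaps, leaving at most $32$ gaps unused. The first $32$ gaps of a group form a \emph{window}, and the last one is its \emph{buffer}. The number of windows is at least $(n-2a-96a)/33 \ge 87a$. The \emph{walk} of a window is the concatenation of the walks $Y_e$ of its gaps.

\begin{claim} \label{claim:disjoint}
There are at least $81a$ windows whose walks are pairwise vertex-disjoint.
\end{claim}

\begin{proofofclaim}
Take a maximal collection of disjoint pairs of windows such that the two walks of each pair meet. Let $t$ be the number of windows in these pairs. The other windows have disjoint walks, so it is enough to show that $t \le 6a$. Assume $t>0$.

For each pair, select a common vertex $v$ of the two walks. It is not a peg, because buffers separate the windows. For each window of the pair, choose a gap $e$ in it with $v \in Y_e$, and draw an arc from the center of its cap across $e$ and through $F_e$ to $v$. These $t$ arcs can be drawn without crossings. They form a bipartite multigraph $\Gamma$ on the $m$ centers and the at most $t/2$ selected vertices. It meets $H$ only in the selected vertices.

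Suppose that $\Gamma$ has a disk face $f$ of length at most $4$. Each window is crossed by at most one arc, so a corner of $f$ at a center contains a whole buffer $e$. Then $f$ also contains $F_e$ and the edges of $Y_e$. Consider the subgraph formed by the edges of $H$ in $f$, and let $M$ be its component containing $Y_e$. Since $f$ has at most two corners at selected vertices, $M$ meets the rest of $H$ in at most two vertices. Moreover, $M+e$ can be drawn in a closed disk with these vertices on the boundary. (If both corners are at the same vertex, identify two boundary points of the disk.) Apply \cref{lem:redraw} to a path of $M$ joining these vertices, or to a single vertex if there are fewer than two. It follows that $H+e$ embeds in $\Sigma$, a contradiction.

So all disk faces of $\Gamma$ have length at least $6$, and there are at most $t/3$ of them. \Cref{lem:euler} gives $t-(m+t/2)-g \le t/3$, that is, $t \le 6(g+m)$. \QEDclaim
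\end{proofofclaim}

From now on we keep only the windows given by Claim~\ref{claim:disjoint}. We number them $1,\dots,N$, where $N \ge 81a$, and denote their walks by $W_1,\dots,W_N$.

\paragraph{The path of a window.}
Consider window $k$, with gaps $e_1,\dots,e_{32}$ and pegs $x_0,\dots,x_{32}$ in this order. Erasing loops from $W_k$ gives an $x_0$--$x_{32}$ path $P_k$. Its vertices correspond, in order, to occurrences of these vertices in $W_k$.

An internal vertex $u$ of $P_k$ is not a peg. So its occurrence is a corner of $F_{e_j}$ for a unique $j$, which we call the \emph{level} $j(u)$ of $u$. Draw an arc $\gamma_u$ from an interior point of $e_j$ through $F_{e_j}$ to this corner. We choose these arcs to be disjoint, with their starting points in the same order along $e_1 \cup \dots \cup e_{32}$ as their ends along $P_k$. For the ends of $P_k$, we put $j(x_0):=0$ and $j(x_{32}):=33$, and let $\gamma_{x_0}$ and $\gamma_{x_{32}}$ be the points $x_0$ and $x_{32}$. Levels are nondecreasing along $P_k$.

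If $u$ precedes $v$ on $P_k$, let $\alpha_{uv}$ be the $u$--$v$ arc that consists of $\gamma_u$, $\gamma_v$ and the part of $e_1 \cup \dots \cup e_{32}$ between them. Its interior meets $H$ only in pegs. As the gaps are simple, $\alpha_{uv}$ is homotopic in $\Pi$, with fixed ends, to a subwalk of $W_k$.

Now consider the bridges of $P_1 \cup \dots \cup P_N$. Such a bridge is \emph{private} to $P_k$ if all its attachments are on $P_k$. A vertex of $P_k$ is \emph{open} if it is an attachment of a bridge that is not private. Let $L_k$ be the union of $P_k$ and its private bridges. Only the open vertices of $L_k$ are incident with edges outside $L_k$.

The subgraphs $K_k:=L_k \cup W_k$ are connected, and they are tethered through their pegs. They are also pairwise disjoint. Indeed, the $L_k$ are disjoint and so are the $W_k$, and a bridge that contains a vertex of $W_{k'}-V(P_{k'})$ has an attachment on $P_{k'}$. We call window $k$ \emph{tame} if $K_k$ is tame. By \cref{lem:tame}(i), at least $N-3a$ windows are tame.

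\paragraph{Redrawing along a path.}
The next claim records what our assumption forces in $\Sigma$.

\begin{claim} \label{claim:path}
Let $k$ be a tame window, and let $u,v \in V(P_k)$ satisfy $j(v) \ge j(u)+2$. Let $B$ be a tame subgraph of $H$ that is a union of $u$--$v$ paths, one of which is $P_k[u,v]$. Then $B$ contains a $u$--$v$ path $Q$ such that
\begin{enumerate}[(i)]
\item every internal vertex of $P_k[u,v]$ that lies on $Q$ separates $u$ from $v$ in $B$;
\item in $\Sigma$, on each side of $Q$, some internal vertex of $Q$ has an edge leaving it that belongs neither to $B$ nor to a twig of $B$.
\end{enumerate}
\end{claim}

\begin{proofofclaim}
Since $W_k$ is tame, the simple closed curve $\alpha_{uv} \cup P_k[u,v]$ is trivial. So there is a $u$--$v$ path $Q$ in $B$ such that $\alpha_{uv} \cup Q$ bounds a closed disk $\Delta \subseteq \Pi$. Choose $Q$ and $\Delta$ so that $\Delta$ contains as many edges of $B$ as possible. Notice that a vertex in $\Delta$ that is not on $Q$ has all its edges in $\Delta$.

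We show that $B \subseteq \Delta$. Otherwise, $B$ contains a path $R$ with two distinct ends $y,z$ on $Q$ and with its interior outside $\Delta$. The cycle $R \cup Q[y,z]$ is trivial, so it bounds a closed disk $\Delta' \subseteq \Pi$. The arc $\partial\Delta-Q[y,z]$ avoids this cycle and meets $\partial\Pi$, so it lies outside $\Delta'$. Hence $\Delta \cap \Delta'=Q[y,z]$. Rerouting $Q$ along $R$ now replaces $\Delta$ by the disk $\Delta \cup \Delta'$, contrary to our choice.

For (i), let $w$ be an internal vertex of $P_k[u,v]$ that lies on $Q$. Then $\gamma_w$ is a chord of $\Delta$ that separates $u$ from $v$, and it meets $H$ only in $w$. As $B \subseteq \Delta$, the vertex $w$ separates $u$ from $v$ in $B$.

For (ii), observe that every twig of $B$ either lies in $\Delta$ or meets $\Delta$ only in its attachment. Let $H'$ be obtained from $H$ by deleting the twigs of the second kind. Let $M:=H \cap \Delta$, and let $M'$ be formed by the edges of $H'$ that are not in $\Delta$. Then $V(M) \cap V(M') \subseteq V(Q)$. The gap $e:=e_{j(u)+1}$ is part of $\alpha_{uv}$, so $M+e$ is drawn in $\Delta$ with $Q$ on the boundary. No edge of $M'$ belongs to $B$ or to a twig of $B$. Thus, if (ii) fails, then \cref{lem:redraw} shows that $H'+e$ embeds in $\Sigma$. Restoring the twigs gives an embedding of $H+e$ in $\Sigma$, a contradiction. \QEDclaim
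\end{proofofclaim}

\begin{claim} \label{claim:open}
If window $k$ is tame, then $P_k$ has an open vertex of each level $1,\dots,32$.
\end{claim}

\begin{proofofclaim}
We first show that every open vertex $w$ of $P_k$ separates $x_0$ from $x_{32}$ in $L_k$. Suppose that $P'$ is an $x_0$--$x_{32}$ path in $L_k$ avoiding $w$. Since $K_k$ is tame, $\alpha_{x_0x_{32}} \cup P'$ bounds a closed disk $\Lambda \subseteq \Pi$. The arc $\gamma_w$ enters $\Lambda$ and does not meet its boundary again, so $w$ is in the interior of $\Lambda$. As $w$ is open, there is a path from $w$ through a non-private bridge to another path $P_{k'}$, and then along $P_{k'}$ to a peg. This path avoids the boundary of $\Lambda$. So that peg is in the interior of $\Lambda$, which is impossible.

Now list $x_0$, the open vertices and $x_{32}$ in their order along $P_k$. Suppose that two consecutive members $u,v$ of this list satisfy $j(v) \ge j(u)+2$. Let $B$ be the union of all $u$--$v$ paths in $L_k$. By the previous paragraph, $B$ meets $P_k$ only in $P_k[u,v]$. In particular, no vertex of $B$ other than $u$ and $v$ is open.

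Let $f$ be an edge outside $B$ at a vertex $w \in V(B)-\{u,v\}$. Then $f$ lies in $L_k$. Let $A$ be the $B$-bridge of $L_k$ that contains $f$. Adding an edge $uv$ makes $B$ $2$-connected. So if $A$ had a second attachment, then $f$ would lie on a $u$--$v$ path of $L_k$, and hence in $B$. Thus $w$ is the only attachment of $A$. Each component of $P_k-w$ contains $u$ or $v$, so $A-w$ is disjoint from $P_k$ and contains no open vertex. It follows that $A$ is also a $B$-bridge of $H$. Being tame, it is planar, and so it is a twig of $B$. This contradicts Claim~\ref{claim:path}(ii).

Hence the levels along our list go from $0$ to $33$ in steps of at most $1$. \QEDclaim
\end{proofofclaim}

\paragraph{Using touching trees to find disks in $\Sigma$.}
For each tame window $k$, choose one open vertex of $P_k$ of each odd level. For each of these $16$ vertices, choose an incident edge in a non-private bridge, and call it a \emph{spoke} of window $k$. Choose also a \emph{target} $k' \ne k$ such that this bridge has an attachment on $P_{k'}$.

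Given $J \subseteq \{1,\dots,N\}$, a spoke \emph{survives} if its window is in $J$ and its target is not. For a uniformly random $J$, this happens with probability $1/4$. So we can fix $J$ such that the number $s$ of surviving spokes satisfies
\[
s \;\ge\; 16(N-3a)/4 \;=\; 4N-12a.
\]
Each surviving spoke joins a path $P_k$ with $k \in J$ to a component of $H-\bigcup_{i \in J}V(P_i)$ that contains some $P_{k'}$ with $k' \notin J$. There are at most $N-|J|$ such components. Take a spanning tree in each of them.

Prune each of these trees, and each path $P_k$ with $k \in J$, to the smallest subtree that contains all ends of surviving spokes in it. Discard those that contain no such end. We call the results the \emph{trees} and the \emph{rails}, respectively. Let $U$ be the union of the trees, the rails and the surviving spokes. Vertices of rails have degree at most $3$ in $U$.

Consider $U$ as embedded in $\Sigma$. Contracting the trees and the rails gives a bipartite multigraph with at most $N$ vertices and $s$ edges. By \cref{lem:euler}, its number $d$ of digons satisfies
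\[
d \;\ge\; s-2N-2h \;\ge\; 2N-14a \;\ge\; 148a.
\]
Each digon comes from a disk face of $U$ whose boundary walk consists of two spokes, a walk in a tree and a walk in a rail. These two walks are paths, since every leaf of a tree or a rail is the end of a surviving spoke. We thus obtain closed disks $D_1,\dots,D_d \subseteq \Sigma$ that are the closures of distinct faces of $U$, and are bounded by cycles $C_1,\dots,C_d$.

Fix a root in each tree, and let $q_i$ be the vertex of the tree path of $C_i$ that is nearest to the root. Let $B_i$ be the block of $H \cap D_i$ that contains $C_i$.

\begin{claim} \label{claim:block}
Some $B_i$ is tame.
\end{claim}

\begin{proofofclaim}
Say that two indices $i \ne i'$ \emph{conflict} if $C_i$ and $C_{i'}$ share an edge, or $q_i$ lies on $C_{i'}-q_{i'}$, or $q_{i'}$ lies on $C_i-q_i$. The pairs sharing an edge form a simple graph that embeds in $\Sigma$, so there are at most $3(d+h)$ of them. If a tree vertex lies on $C_{i'}-q_{i'}$, then the edge to its parent lies on $C_{i'}$. So each $q_i$ lies on $C_{i'}-q_{i'}$ for at most two indices $i'$. In total there are at most $5d+3h \le 6d$ conflicting pairs. By Tur\'an's theorem, there is a set $I$ of at least $d/13>11a$ indices without conflicts.

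Let $i,i' \in I$ be distinct. Then $C_i-q_i$ and $C_{i'}-q_{i'}$ are disjoint. Indeed, a common tree vertex would give a common parent edge, and a common rail vertex would give a common edge because its degree in $U$ is at most $3$. Also, $B_i$ and $B_{i'}$ meet only within $C_i \cap C_{i'}$. Hence the subgraphs $B_i-q_i$ for $i \in I$ are pairwise disjoint, and avoid all the vertices $q_{i'}$ for $i' \in I$.

These subgraphs are connected, since each $B_i$ is $2$-connected. To tether $B_i-q_i$, take the rail end $u$ of a spoke of $C_i$ and extend $\gamma_u$ through the cap to its center. The claim now follows from \cref{lem:tame}(ii). \QEDclaim
\end{proofofclaim}

To finish, let $B:=B_i$ be tame. The cycle $C_i$ meets its rail in a path $P_k[u,v]$, where window $k$ is tame and $u$ precedes $v$. The levels of $u$ and $v$ are distinct and odd, so $j(v) \ge j(u)+2$. As $B$ is $2$-connected, it is a union of $u$--$v$ paths. Let $Q$ be the path given by Claim~\ref{claim:path}.

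By (ii), $Q$ has an internal vertex. By (i) and $2$-connectivity, it avoids the internal vertices of $P_k[u,v]$. So $Q \cup P_k[u,v]$ is a cycle in $D_i$, and it bounds a disk $D' \subseteq D_i$. Consider any edge outside $B$ that leaves an internal vertex of $Q$ on the side of $D'$. It lies in a $B$-bridge $A$ of $H \cap D_i$. Since $B$ is a block of $H \cap D_i$, the bridge $A$ has only one attachment. Its other vertices avoid $C_i$, so they are in the interior of $D_i$. Therefore $A$ is a planar $B$-bridge of $H$ with one attachment, that is, a twig of $B$. This contradicts Claim~\ref{claim:path}(ii) and completes the proof.
\end{proof}

\section{The general case} \label{sec:general}

We now deduce the results of the introduction. The point is to use only those splits that respect a fixed embedding of $G$, so that the split graph stays embedded in that surface too.

\begin{proof}[Proof of \cref{thm:main}]
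Embed $G$ in a surface $S$ of Euler genus $g$. We may assume that no vertex of $X$ is isolated. An \emph{interval splitting} of $G$ is a graph obtained as follows: for each $x \in X$, partition the edges at $x$ into nonempty intervals of their cyclic order in $S$, and give each interval its own copy of $x$. If all intervals are single edges, the result consists of $G-X$ together with pendant edges and isolated edges, and so it embeds in $\Sigma$. Among all interval splittings that embed in $\Sigma$, let $G'$ have the fewest vertices.

Let $m \le |X|$ be the number of vertices of $X$ that have at least two copies in $G'$, and let $n$ be the total number of their copies. Then $G'$ is obtained from $G$ by $n-m$ splits. We may assume that $m \ge 1$.

Around each of these $m$ vertices, delete a small open disk from $S$. This gives a surface with boundary $\Pi$ of Euler genus $g$. Draw $G'$ in the interior of $\Pi$, with the copies of each such vertex placed in their cyclic order around its cuff. Join each of the $n$ copies to a new peg on that cuff. Then, as long as the graph is disconnected, add an edge in the interior of $\Pi$ between two different components, without using a peg as an end. We obtain a pegged graph $H$ with $n$ pegs. It embeds in $\Sigma$, because we added only pendant edges and edges between different components.

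Suppose that $H+e$ embeds in $\Sigma$ for some gap $e$. The ends of $e$ are the pegs of two copies of the same vertex, and these copies have consecutive intervals. Contract $e$ and the two adjacent peg edges, and delete everything else that was added to $G'$. This gives an interval splitting that embeds in $\Sigma$ and has fewer vertices than $G'$, a contradiction. By \cref{thm:gap}, we conclude that $n<3000(g+h+m)$.
\end{proof}

\begin{proof}[Proof of \cref{thm:RS}]
By~\cite[1.3]{RS24}, there is an integer $g$, depending only on $k$, such that every $k$-Kuratowski-free graph has Euler genus at most $g$. Let $\Sigma_1,\dots,\Sigma_c$ be the components of $\Sigma$. Fix an embedding of $G-X$ in $\Sigma$, and let $V_i$ be the set of vertices drawn in $\Sigma_i$.

With $(c-1)|X|$ splits we turn $G$ into a disjoint union of graphs $G_1,\dots,G_c$. Here $G_i$ consists of $V_i$, a copy of $X$, and all edges with an end in $V_i$, and the edges within $X$ go to $G_1$. Each $G_i$ is isomorphic to a subgraph of $G$. By \cref{thm:main}, at most $3000(g+\eg(\Sigma_i)+\xi)$ further splits in its copy of $X$ make $G_i$ embeddable in $\Sigma_i$. The total is bounded in terms of $\Sigma$, $k$ and $\xi$.
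\end{proof}

\begin{proof}[Proof of \cref{cor:cover}]
Apply \cref{thm:main} to the apex graph, with $X$ consisting of the apex. In the resulting embedding, each copy of the apex lies in a face of $H$ that is incident with all neighbors of that copy. These faces form a face cover, which proves the upper bound. Conversely, given a face cover of size $\tau$, we can draw one copy of the apex in each of its faces. Undoing the $\tau-1$ splits gives $g \le h+2(\tau-1)$.
\end{proof}

\begin{proof}[Proof of \cref{cor:split}]
The upper bound is \cref{thm:main} for the sphere. We saw in the introduction that $\eg(G) \le 2\spl(G)$. Finally, if $s$ splits make $G$ planar, then so does deleting the at most $s$ vertices of $G$ that were split.
\end{proof}

We end with the examples announced in the introduction.

\begin{proposition} \label{prop:tight}
\begin{enumerate}[(i)]
\item There are graphs $G$ of arbitrarily large Euler genus $g$, each with a vertex $x$ such that $G-x$ is planar, that need at least $(g-h)/2$ splits to embed in any surface of Euler genus $h$.
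\item There are graphs $G$ of Euler genus at most $2$, with arbitrarily large sets $X$ such that $G-X$ is planar, that need at least $|X|-2$ splits in $X$ to become planar.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $G=K_{3,t}$ and a vertex $x$ of degree $t$. Euler's formula gives $\eg(G) \ge (t-2)/2$, and each split lowers the Euler genus by at most $2$.

For (ii), let $G$ be the $r \times r$ toroidal grid with $r \ge 4$, and let $X$ be one of its rows. After fewer than $r-2$ splits in $X$, three column cycles are still intact. Together with three rows other than $X$, they form a subdivision of the $3 \times 3$ toroidal grid, which is not planar.
\end{proof}

\begin{proposition} \label{prop:wheel}
Let $r \ge 3$ be odd, and let $H$ be the wheel with $r$ rim vertices, all of which are roots. The apex graph is planar, but $H$ has an embedding in the projective plane in which every face cover has size at least $r/3$.
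\end{proposition}

\begin{proof}
The apex graph is a bipyramid, and so it is planar. Place $2r$ equally spaced points on the boundary of a disk, join every second one to the midpoint of the disk, and identify antipodal boundary points. Since $r$ is odd, each of the $r$ resulting boundary vertices is joined to the midpoint exactly once. So this is an embedding of $H$ in the projective plane, and each of its faces is incident with three roots.
\end{proof}

\end{document}
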